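\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Fourth-order NLS at and above the ground state]{Dynamics of non-radial solutions at and above the ground state for the fourth-order Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We study the focusing equation
\[
i\pt_tu+\mu\Delta u-\Delta^2u=-|u|^{p-1}u,\qquad (t,x)\in\R\times\R^d,\quad \mu\ge0,
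\]
without symmetry assumptions. The power is energy-subcritical, and either $d\ge2$ and $p\ge1+8/(d-1)$, or $d\ge1$ and $p>1+10/d$. In the first range, Inui, Komada and Nishimura proved scattering strictly below the ground state. We classify all solutions at the level of the ground state. Apart from the standing waves and two special solutions attached to each ground state, they scatter in both time directions or are unbounded in both. Slightly above this level we prove a one-pass theorem, and we show that bounded solutions scatter or remain near the ground states. We also show that traveling ground states give a sharp threshold at every admissible velocity. The proofs use no uniqueness, symmetry or nondegeneracy of ground states. Modulation analysis is replaced by estimates in terms of the deficit in a sharp Sobolev inequality.

\section{Introduction}

This paper is about the long-time behavior of solutions to
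\begin{equation}\label{eq}
i\pt_tu+\mu\Delta u-\Delta^2u=-|u|^{p-1}u,\qquad u(0)=u_0\in H^2(\R^d),
\end{equation}
with $\mu\ge0$ fixed. The equation models the effect of higher-order dispersion on self-focusing \cite{KS,FIP}. Put $h(\xi)=|\xi|^4+\mu|\xi|^2$ and $B(f)=\|f\|_{L^{p+1}}^{p+1}$, and let $\hat f$ be the unitary Fourier transform. The flow conserves
\[
M(f)=\int|\hat f|^2,\qquad E(f)=\frac12\int h|\hat f|^2-\frac{B(f)}{p+1},\qquad P(f)=\int\xi|\hat f|^2.
\]
The scaling exponent is $s_c=d/2-4/(p-1)$. For $0<s_c<2$ the problem is locally well-posed, and a solution can be continued as long as it is bounded in $H^2$. A solution \emph{scatters forward} if it is global forward and $e^{ith(-i\nabla)}u(t)$ converges in $H^2$ as $t\to\infty$. It is \emph{unbounded forward} if its $H^2$ norm is unbounded on its forward lifespan. This includes blow-up in finite time.

For the defocusing equation, large data scattering is treated in \cite{P07,PS,PX}. For \eqref{eq}, Guo \cite{Guo} and Dinh \cite{Dinh} obtained scattering of radial solutions below the ground state. Weaker symmetries were treated by Komada--Masaki \cite{KoMa} and Komada \cite{Ko}. Inui--Komada--Nishimura \cite{IKN} removed the symmetry when $d\ge2$ and $s_c\ge1/2$. Radial blow-up is due to Boulenger--Lenzmann \cite{BL}.

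These scattering theorems stop strictly below the ground state. For the second-order equation, the dynamics at that level was classified by Duyckaerts--Merle \cite{DM} and Duyckaerts--Roudenko \cite{DR}. Nakanishi--Schlag \cite{NS} described radial solutions slightly above it. These works modulate around a ground state that is known to be unique and nondegenerate. For \eqref{eq} the usual proofs of those two properties are unavailable, since there is no maximum principle. To our knowledge, no classification at or above the threshold was known, even for radial data.

Let $\omega>0$ and $v\in\R^d$ satisfy $h(\xi)+\omega-v\cdot\xi>0$ for all $\xi$. The function $e^{i\omega t}Q(x-vt)$ solves \eqref{eq} exactly when $Q$ is a critical point of
\[
S(f)=S_{\omega,v}(f):=E(f)+\frac\omega2M(f)-\frac12v\cdot P(f).
\]
Let $\cG$ be the set of nonzero complex-valued critical points of least action, and let $m=m_{\omega,v}$ be this action. All $Q\in\cG$ have the same value $\ell:=B(Q)$, see Section~\ref{sec:va}. The usual ground states correspond to $v=0$.

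Throughout the paper, $p<1+8/(d-4)$ if $d\ge5$, and one of the following holds:
\[
\text{(H1)}\quad d\ge2,\ \ p\ge1+\frac8{d-1};\qquad\qquad
\text{(H2)}\quad d\ge1,\ \ p>1+\frac{10}d.
\]
We begin with the dynamics below the threshold, at any velocity.

\begin{thm}\label{thm:below}
Let $S_{\omega,v}(u_0)<m_{\omega,v}$.
\begin{enumerate}
\item[(a)] If $B(u_0)<\ell$, then $u$ is global and scatters in both time directions.
\item[(b)] If $B(u_0)>\ell$, then $u$ is unbounded in both time directions.
\end{enumerate}
\end{thm}

The next two theorems are the main results.

\begin{thm}\label{thm:at}
Let $v=0$. For each $Q\in\cG$ there are solutions $Q^-$ and $Q^+$ of action $m$ such that $B(Q^-(t))<\ell<B(Q^+(t))$ and, for some $c>0$,
\[
\|Q^\pm(t)-e^{i\omega t}Q\|_{H^2}\lesssim e^{-ct},\qquad t\ge0.
\]
The solution $Q^-$ scatters backward, and $Q^+$ is unbounded backward. Moreover, let $u$ be any solution with $S(u_0)=m$.
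\begin{enumerate}
\item[(a)] If $B(u_0)<\ell$, then $u$ scatters in both directions, unless $u(t)$ or $\overline u(-t)$ equals $e^{i\omega t_0}Q^-(t-t_0)$ for some $Q\in\cG$ and $t_0\in\R$.
\item[(b)] If $B(u_0)=\ell$, then $u(t)=e^{i\omega t}Q$ for some $Q\in\cG$.
\item[(c)] If $B(u_0)>\ell$, then $u$ is unbounded in both directions, unless $u(t)$ or $\overline u(-t)$ equals $e^{i\omega t_0}Q^+(t-t_0)$ for some $Q\in\cG$ and $t_0\in\R$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:above}
Let $v=0$, and let $\dist$ denote the $H^2$ distance to $\cG$. For all $A,\delta>0$ there are $\epsilon,\delta'>0$ such that every solution with $S(u)<m+\epsilon$ has the following properties.
\begin{enumerate}
\item[(a)] If $\|u(t)\|_{H^2}\le A$ on $[t_1,t_2]$ and $\dist u(t_j)\le\delta'$ for $j=1,2$, then $\dist u(t)<\delta$ on $[t_1,t_2]$.
\item[(b)] If $\|u(t)\|_{H^2}\le A$ for all $t\ge0$, then $u$ scatters forward or $\dist u(t)<\delta$ for all large $t$.
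\item[(c)] If $B(u_0)<\ell$ and $\dist u_0\ge\delta$, then $u$ scatters in at least one time direction. No a priori bound is assumed here.
\end{enumerate}
\end{thm}

\begin{rem}
If $v=0$, $f\ne0$ and $S(f)\le m$, then $\ell-B(f)$ has the sign of the virial functional $K(f)$ of \cite{IKN}. This follows from the proof of Lemma~\ref{lem:key}, with the ordinary dilation. So Theorem~\ref{thm:below}(a) with $v=0$ and (H1) is the theorem of \cite{IKN}. Nonzero velocities cover more data. For instance, Lemma~\ref{lem:near}(a) gives $m_{\omega,v}\ge m_{\omega,0}-C|v|^2$, so the dichotomy holds when $S_{\omega,0}(u_0)<m_{\omega,0}+c|P(u_0)|^2$ and $P(u_0)$ is small. The traveling waves show that the level $m_{\omega,v}$ is optimal. Thresholds given by traveling waves were used for global existence in a quadratic system in \cite{FHI}.
\end{rem}

\begin{rem}
Three questions are not settled here. We do not treat $1+8/d<p\le1+10/d$ when $s_c<1/2$. As in \cite{HR}, we do not decide whether the unbounded solutions blow up in finite time. Finally, $\epsilon$ in Theorem~\ref{thm:above}(a),(b) depends on $A$.
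\end{rem}

Let us describe the proofs. We follow the concentration compactness method of Kenig--Merle \cite{KM}. Under (H1) we use the virial identity orthogonal to the momentum. This idea is due to Pausader \cite{P10}, and the positivity of the resulting functional below the ground state was found in \cite{IKN}. We view that functional as the derivative of the energy along a dilation of the frequencies about their mean. Such dilations preserve both $M$ and $P$. This allows $v\ne0$, and it also gives the case (H2). The virial identity is written in interaction form, in the spirit of \cite{CKSTT}, so that no center has to be tracked.

The new difficulty is near $\cG$. There the virial functional tends to zero, and the localization errors must be small relative to it. We measure the position of a solution by the single number $b=B(u)-\ell$, and we compare everything with the deficit $D$ in the sharp Sobolev inequality. At the threshold, the virial functional is of size at least $|b|$, while $D=O(b^2)$. The deficit controls the spatial tail of $u$, its imaginary part after a rotation of the phase, and $S'(u)$. None of these estimates requires $D$ to control the distance to $\cG$, which is the step that would need nondegeneracy.

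Section~\ref{sec:va} contains the variational estimates, and Section~\ref{sec:cc} the compactness arguments. Theorem~\ref{thm:below} is proved in Section~\ref{sec:rig}. Theorems~\ref{thm:at} and~\ref{thm:above} are proved in Section~\ref{sec:near}, except for the uniqueness of $Q^\pm$, which is in the appendix.

\section{Variational analysis}\label{sec:va}

Write $r=p+1$, $F(u)=|u|^{p-1}u$ and $\langle f,g\rangle=\re\int f\overline g$. The quantity $\|f\|_*^2=\int(h+\omega-v\cdot\xi)|\hat f|^2$ is equivalent to $\|f\|_{H^2}^2$. Let $\sigma=\inf_{f\ne0}\|f\|_*^2/\|f\|_{L^r}^2$ and $\ell=\sigma^{r/(r-2)}$, and set
\[
b(f)=B(f)-\ell,\qquad D(f)=\|f\|_*^2-\sigma B(f)^{2/r}\ge0,\qquad \Phi(s)=\frac\sigma2s^{2/r}-\frac sr.
\]
Then
\begin{equation}\label{eq:S}
S(f)=\tfrac12\|f\|_*^2-\tfrac1rB(f)=\tfrac12D(f)+\Phi(B(f)).
\end{equation}
The function $\Phi$ is strictly concave and has its maximum $m:=(\frac12-\frac1r)\ell$ at $s=\ell$. A nonzero critical point satisfies $\|Q\|_*^2=B(Q)$, hence $B(Q)\ge\ell$ and $S(Q)\ge m$. Conversely, a function with $D=b=0$ is a critical point of action $m$, and such functions exist by Lemma~\ref{lem:bub}. Thus the notation agrees with the introduction, and $\cG=\{D=b=0\}$.

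By \eqref{eq:S}, the sign of $b$ is constant along any solution with $S\le m$. By concavity,
\begin{equation}\label{eq:pos}
0<B(f)<\ell\quad\Longrightarrow\quad S(f)>\frac m\ell B(f)\ \text{ and }\ \|f\|_*^2\lesssim S(f).
\end{equation}

We use the translation profile decomposition \cite{Ger,HK} in the following form. Every bounded sequence in $H^2$ has a subsequence $f_n$ and at most countably many nonzero \emph{bubbles} $\phi^j$, each a weak limit of translates of $f_n$, such that
\begin{equation}\label{eq:bub}
\lim B(f_n)=\sum_jB(\phi^j),\qquad \liminf N(f_n)\ge\sum_jN(\phi^j)\quad\text{for }N=M,\ \|\cdot\|_*^2,\ S.
\end{equation}
If a bubble satisfies $B(\phi)=\lim B(f_n)$ and $S(\phi)\ge\limsup S(f_n)$, then the norms converge, so the translates converge strongly. We call a sequence \emph{precompact} if every subsequence has a further subsequence that converges in $H^2$ after translations.

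\begin{lem}\label{lem:bub}
Let $f_n$ be bounded in $H^2$, with $\limsup S(f_n)\le m$.
\begin{enumerate}
\item[(a)] If $\liminf b(f_n)\ge0$, then some bubble has $b\ge0$.
\item[(b)] If $b(f_n)\to0$, then $f_n$ is precompact and its limits belong to $\cG$.
\end{enumerate}
\end{lem}

\begin{proof}
If all bubbles had $b<0$, then \eqref{eq:pos} and \eqref{eq:bub} would give $\liminf S(f_n)>m$. This proves (a). In (b), the bubble given by (a) has $B=\ell$, hence $S\ge m$. So the convergence is strong and $D=0$ at the limit.
\end{proof}

For $f\ne0$ let $\bar\xi=P(f)/M(f)$. Under (H1), choose a unit vector $e$ with $\bar\xi\in\R e$, and let $\Pi$ be the orthogonal projection onto $e^\perp$. Otherwise (H2) holds, and we let $\Pi$ be the identity. Let $k_0$ be the rank of $\Pi$ and $\nu=k_0(p-1)/2$. With $g=e^{-i\bar\xi\cdot x}f$, define
\[
T^\lambda f(x)=\lambda^{k_0/2}e^{i\bar\xi\cdot x}g\big(x+(\lambda-1)\Pi x\big),\qquad\lambda>0.
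\]
This map preserves $M$ and $P$, and it multiplies $B$ by $\lambda^\nu$. Put
\[
\cK(f):=\frac{d}{d\lambda}S(T^\lambda f)\Big|_{\lambda=1}
=\frac12\int\Pi(\xi-\bar\xi)\cdot\nabla h\,|\hat f|^2-\frac\nu rB(f).
\]
Under (H1) this is the functional $K_\perp$ of \cite{IKN}. The next lemma is a quantitative and two-sided version of \cite[Lemma 2.2]{IKN}.

\begin{lem}\label{lem:key}
For $A,\beta>0$ there is $c_1>0$ with the following property. If $\|f\|_{H^2}\le A$, $B(f)\ge\beta$ and $S(f)\le m+c_1b(f)^2$, then
\[
-b(f)\cK(f)\ge c_1b(f)^2.
\]
\end{lem}

\begin{proof}
Let $k(\lambda)=\frac12\int h|\widehat{T^\lambda f}|^2$ and $\Theta=(\nu-1)k'-\lambda k''$. The operator $(\nu-1)\pt_\lambda-\lambda\pt_\lambda^2$ sends $\lambda^j$ to $j(\nu-j)\lambda^{j-1}$. We claim that $\Theta\ge c>0$ for $\lambda$ in any compact subset of $(0,\infty)$, uniformly in $f$.

Under (H1) we have $\nu\ge4$. Moreover $2k=a_0+a_2\lambda^2+a_4\lambda^4$, with $a_4\ge0$ and $a_2\ge2\|\pt_e\Pi\nabla f\|_{L^2}^2$. Hence $\Theta\ge4\lambda\|\pt_e\Pi\nabla f\|_{L^2}^2$. Suppose that this norm tends to zero along a sequence of admissible $f$. After rotations we may fix $e$. Since $B\ge\beta$, there is a bubble $\phi\ne0$, and $\pt_e\Pi\nabla\phi=0$. This is impossible in $L^2$.

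Under (H2) we have $\nu>5$. Put $\zeta=\xi-\bar\xi$, $s=\bar\xi\cdot\zeta$ and $t=\lambda|\zeta|^2$. Expand $h(\bar\xi+\lambda\zeta)$ in powers of $\lambda$, and use $\int\zeta|\hat f|^2=0$ and $|\bar\xi|^2|\zeta|^2\ge s^2$. This gives
\[
2\Theta\ge\lambda\int\big(12(\nu-2)s^2+12(\nu-3)st+4(\nu-4)t^2\big)|\hat f|^2.
\]
The quadratic form is positive definite, because $3(\nu-3)^2<4(\nu-2)(\nu-4)$. So $\Theta\gtrsim\lambda^3\|\Delta g\|_{L^2}^2$, and the Gagliardo--Nirenberg inequality for $g$ proves the claim.

Since $(\lambda^{1-\nu}k')'=-\lambda^{-\nu}\Theta$, we have
\[
S(T^\lambda f)-S(f)=\frac{\lambda^\nu-1}\nu\cK(f)-\int_1^\lambda s^{\nu-1}\int_1^st^{-\nu}\Theta(t)\,dt\,ds.
\]
Choose $\lambda^\nu=\ell/B(f)$. Then $S(T^\lambda f)\ge m$ by \eqref{eq:S}, and $|\lambda-1|\sim|b(f)|$. Therefore
\[
-\frac{b(f)}{\nu B(f)}\cK(f)\ge m-S(f)+c\,b(f)^2,
\]
and the lemma follows.
\end{proof}

We measure spatial tails by
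\[
\tau(f;y,R)=\int_{|x-y|>R}\Big(\sum_{|\alpha|\le2}|\pt^\alpha f|^2+|f|^r\Big)dx,\qquad \tau_R(f)=\inf_y\tau(f;y,R).
\]

\begin{lem}\label{lem:near}
Let $v=0$.
\begin{enumerate}
\item[(a)] For every $f\in H^2$ there is $\theta\in\R$ with $\|\im(e^{i\theta}f)\|_{H^2}^2\lesssim D(f)$.
\item[(b)] There is $\delta_0>0$ such that, if $|b(f)|\le\delta_0$ and $S(f)\le m+\delta_0$, then
\[
D(f)\le2(S(f)-m)+Cb(f)^2,\qquad\|S'(f)\|_{H^{-2}}\lesssim|b(f)|+D(f)^{1/2},
\]
and there is $y\in\R^d$ with $\tau(f;y,R)\lesssim D(f)+R^{-4}$ for all $R\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $f\ne0$. Choose $\theta$ so that $e^{i\theta}f=f_1+if_2$, where $f_1,f_2$ are real and orthogonal for $\|\cdot\|_*$, and $s:=\|f_2\|_*^2/\|f\|_*^2\le1/2$. We use the classical device of averaging over the phase. Apply the Sobolev inequality to $f_1\cos t+f_2\sin t$ and integrate in $t$. This gives
\[
\sigma^{r/2}B(f)\,\psi(0)\le\|f\|_*^r\,\psi(s),\qquad
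\psi(s):=\int_0^{2\pi}\big((1-s)\cos^2t+s\sin^2t\big)^{r/2}dt.
\]
The function $\psi$ is strictly convex and symmetric about $1/2$. Hence $\psi(s)\le(1-cs)\psi(0)$ on $[0,1/2]$, and so $D(f)\gtrsim s\|f\|_*^2$.

(b) The first bound follows from \eqref{eq:S} and $\Phi'(\ell)=0$. On bounded sets where $B\ge\ell/4$, the nonnegative functional $D$ has a bounded second derivative. Hence $\|D'(f)\|_{H^{-2}}^2\lesssim D(f)$. Now use $S'=\frac12D'+\Phi'(B)B'$ to get the second bound.

Let $\eta>0$ be small. By Lemma~\ref{lem:bub}(b), we can choose $\delta_0$ and $R_0$ so that $\tau(f;y,R_0)\le\eta$ for some $y$. For $R\ge R_0$ take smooth cutoffs at scale $R$ with $\chi_0^2+\chi_1^2=1$, $\chi_0=1$ on $|x-y|\le R$, and $\chi_0=0$ on $|x-y|\ge2R$. Since $\sum\chi_j\nabla\chi_j=0$,
\[
\|\chi_0f\|_*^2+\|\chi_1f\|_*^2\le\|f\|_*^2+CR^{-2}\tau(f;y,R).
\]
Also $1-\chi_0^r\le\frac r2\chi_1^2$, so $B(f)-B(\chi_0f)\lesssim\eta^{1-2/r}\|\chi_1f\|_*^2$. The Sobolev inequality for $\chi_0f$ then gives
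\[
\|\chi_0f\|_*^2\ge\sigma B(f)^{2/r}-C\eta^{1-2/r}\|\chi_1f\|_*^2.
\]
For small $\eta$ we conclude that
\[
\tau(f;y,2R)\lesssim\|\chi_1f\|_*^2\lesssim D(f)+R^{-2}\tau(f;y,R).
\]
Applying this twice proves the bound for $R\ge4R_0$. For smaller $R$ it is trivial.
\end{proof}

\section{Concentration compactness}\label{sec:cc}

Let $q=8(p+1)/(d(p-1))$, so that $2<q<r$, and let $Y(I)=L^q_t(I;L^r_x)$. The linear flow satisfies the dispersive estimate with rate $|t|^{-d/4}$ \cite{BKS}. Hence the Strichartz estimate
\begin{equation}\label{eq:str}
\|u\|_{L^\infty_tL^2_x\cap Y}\lesssim\|u(t_0)\|_{L^2}+\|(i\pt_t-h(-i\nabla))u\|_{L^{q'}_tL^{r'}_x}
\end{equation}
holds on every interval. If $u$ and $w$ are bounded by $\rho$ in $L^\infty_tL^r_x$, H\"older's inequality gives
\begin{equation}\label{eq:nl}
\|F(u)-F(w)\|_{L^{q'}_tL^{r'}_x}\lesssim\rho^{r-q}\big(\|u\|_Y+\|w\|_Y\big)^{q-2}\|u-w\|_Y.
\end{equation}
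Put $q_1=(p-1)q/(q-2)>q$. A solution that is bounded in $H^2$ and lies in $L^{q_1}_tL^r_x$ on $[0,\infty)$ scatters forward, see \cite{Ko,KoMa} and \cite[Section 3]{IKN}. In particular this holds for bounded solutions in $Y([0,\infty))$. Conversely, scattering implies $B(u(t))\to0$.

\begin{lem}\label{lem:loc}\
\begin{enumerate}
\item[(a)] For $A>0$ there is $\beta>0$ such that any solution with $M(u)\le A^2$ and $B(u(t))\le\beta$ on $I$ satisfies $\|u\|_{Y(I)}\lesssim A$.
\item[(b)] Let $u_n$ solve \eqref{eq}, and let $w_n$ solve it up to an error $e_n$, on intervals $I_n\ni0$. Assume that both are bounded in $L^\infty_tH^2_x$, that $w_n$ is bounded in $Y(I_n)$, and that $\|u_n(0)-w_n(0)\|_{L^2}+\|e_n\|_{L^{q'}_tL^{r'}_x}\to0$. Then $u_n-w_n\to0$ in $Y$ and in $L^\infty_t(L^2_x\cap L^r_x)$.
\item[(c)] Let $u_n$ be solutions bounded by $A$ in $L^\infty(I;H^2)$, with $0\in I$ and $u_n(0)\rightharpoonup\phi$. Then the solution $U$ with datum $\phi$ exists on $I$ and is bounded by $A$. Moreover $u_n(t)\rightharpoonup U(t)$ for each $t\in I$.
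\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is a continuity argument based on \eqref{eq:str} and \eqref{eq:nl}. For (b), run the same argument for $u_n-w_n$ on a bounded number of subintervals where $\|w_n\|_Y$ is small, and interpolate with the $H^2$ bound. In (c), the Arzel\`a--Ascoli theorem gives a weak limit that solves \eqref{eq}. Solutions in $L^\infty_tH^2_x$ are unique by \eqref{eq:str} and \eqref{eq:nl}.
\end{proof}

By \eqref{eq:pos}, solutions with $S\le m$ and $b<0$ are global and uniformly bounded. Let $L^*$ be the supremum of the levels $L<m$ for which the solutions with $S\le L$ and $b<0$ are bounded in $Y(\R)$, uniformly. By \eqref{eq:pos} and Lemma~\ref{lem:loc}(a), $L^*>0$.

\begin{lem}\label{lem:PS}
Let $u_n$ be solutions on $I_n=[t_n^-,t_n^+]$, with $b(u_n(t))\le0$ there and $\limsup S(u_n)\le L^*$. Let $t_n\in I_n$, and assume one of the following:
\begin{enumerate}
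\item[(i)] $\liminf B(u_n(t_n))>0$ and $\|u_n\|_{Y(I_n)}\to\infty$;
\item[(ii)] $\|u_n\|_{Y([t_n^-,t_n])}\to\infty$ and $\|u_n\|_{Y([t_n,t_n^+])}\to\infty$.
\end{enumerate}
Then $u_n(t_n)$ is precompact and its limits are nonzero.
\end{lem}

\begin{proof}
The solutions are uniformly bounded by \eqref{eq:S}. Assume (i). After translations in space and time, $t_n=0$ and $u_n(0)=\phi+g_n$, with $\phi\ne0$ and $g_n\rightharpoonup0$. By the Brezis--Lieb lemma, $B$ and $S$ split up to $o(1)$ between $\phi$ and $g_n$. Suppose that $g_n$ stays away from $0$ in $H^2$. By \eqref{eq:pos}, both $\phi$ and $g_n$ have $b<0$ and $S\le L^*-c$. So the corresponding solutions $U$ and $W_n$ are bounded in $Y(\R)$. By Lemma~\ref{lem:loc}(c), $W_n(t)\rightharpoonup0$ for each $t$. We have
\[
|F(U+W_n)-F(U)-F(W_n)|\lesssim|U||W_n|^{p-1}+|U|^{p-1}|W_n|.
\]
By Rellich's theorem, the right side tends to zero in $L^{r'}_x$ for each $t$. It also tends to zero in $L^{q'}_tL^{r'}_x$. To see this, use dominated convergence for $|t|\le T$, and the smallness of $\|U\|_{Y(|t|\ge T)}$ for $|t|\ge T$. Lemma~\ref{lem:loc}(b) now bounds $\|u_n\|_{Y(I_n)}$, a contradiction.

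Assume (ii). It remains to exclude $B(u_n(t_n))\to0$. Take $\beta$ from Lemma~\ref{lem:loc}(a). There is a last time $s_n\in[t_n^-,t_n]$ at which $B(u_n)=\beta$. By case (i), we may assume that $u_n(s_n)\to\phi\ne0$. Let $U$ be the solution with datum $\phi$. If $t_n-s_n\to T<\infty$, then $U(T)=0$ by Lemma~\ref{lem:loc}(b), which is absurd. If $t_n-s_n\to\infty$, then $B(U(t))\le\beta$ for all $t\ge0$, so $U\in Y([0,\infty))$. Then $\|u_n\|_{Y([s_n,t_n^+])}$ is bounded, contrary to (ii).
\end{proof}

For $b>0$ we minimize the mass first and the action second.

\begin{lem}\label{lem:neg}
Suppose that some solution with $S<m$ and $b>0$ is bounded forward. Then there is such a solution whose forward orbit is precompact.
\end{lem}

\begin{proof}
Choose $A$ and $m'\in(0,m)$ so that the following set $\cN$ is nonempty. It consists of the data with $S\le m'$ and $b>0$ whose solutions are bounded by $A$ on $[0,\infty)$.

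Every sequence in $\cN$ has a bubble in $\cN$. Indeed, all its bubbles generate solutions bounded by $A$, by Lemma~\ref{lem:loc}(c). Some bubble has $b\ge0$, by Lemma~\ref{lem:bub}(a), and those with $b<0$ have $S>0$. By \eqref{eq:bub}, some bubble has $b\ge0$ and $S\le m'$, and then $b>0$.

Consequently $M$ attains its infimum over $\cN$. Let $\cN_*$ be the set of minimizers. For a sequence in $\cN_*$, the bubble in $\cN$ carries all the mass. So, up to translations, a subsequence converges to an element of $\cN_*$ weakly in $H^2$ and strongly in $L^2\cap L^r$. Hence $S$ attains its infimum over $\cN_*$. Among these minimizers the norms also converge, so they form a precompact set. This set is invariant under the forward flow.
\end{proof}

\section{Rigidity}\label{sec:rig}

Let $u\ne0$ be a solution. Since $P$ is conserved, we can choose $\Pi$ independent of time. Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball. For $R\ge1$ put $a_R(z)=\chi(z/R)\Pi z$ and
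\[
\cI_R(f)=\iint a_R(x-x')\cdot\im(\overline f\nabla f)(x)\,|f(x')|^2\,dx\,dx'.
\]

\begin{lem}\label{lem:vir}
If $\|u(t)\|_{H^2}\le A$, then
\[
\Big|\frac d{dt}\cI_R(u(t))-2M(u)\cK(u(t))\Big|\le C_A\,\tau_{R/2}(u(t)).
\]
\end{lem}

\begin{proof}
For a smooth compactly supported vector field $a$, let $Z=2a\cdot\nabla+\dv a$. This operator is antisymmetric, and the equation gives
\[
\frac d{dt}\int a\cdot\im(\overline u\nabla u)
=\langle\Delta u,[\Delta,Z]u\rangle-\frac\mu2\langle u,[\Delta,Z]u\rangle-\frac{p-1}{p+1}\int(\dv a)|u|^r.
\]
Here $[\Delta,Z]=4\pt_ka_j\pt_j\pt_k+2(\Delta a+\nabla\dv a)\cdot\nabla+\Delta\dv a$. For a real test function $\theta$,
\[
\frac d{dt}\int\theta|u|^2=\int\nabla\theta\cdot j+2\int\Delta\theta\,\im(\overline u\Delta u),\qquad
j=4\im(\nabla\overline u\,\Delta u)+2\mu\im(\overline u\nabla u).
\]
As in \cite[Section 4]{IKN}, we use these identities for $H^2$ solutions. They follow by the usual regularization, since $\nabla u\in Y$ locally in time.

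Apply them with $a=a_R(\cdot-x')$ and with $\theta$ equal to the components of $a_R(x-\cdot)$. If we replace $\nabla a_R$ by $\Pi$, and the higher derivatives of $a_R$ by zero, the result is
\[
M(u)\Big(\int\Pi\xi\cdot\nabla h\,|\hat u|^2-\frac{2\nu}rB(u)\Big)-\Pi P(u)\cdot\int j\,dx.
\]
This equals $2M(u)\cK(u)$, because $\int j\,dx=\int\nabla h\,|\hat u|^2$. The error terms have bounded coefficients supported in $|x-x'|>R$, and they contain at most two derivatives of each factor. For any $y$, one of $x$ and $x'$ is then at distance greater than $R/2$ from $y$. This gives the stated bound.
\end{proof}

\begin{thm}\label{thm:rig}
Let $u\ne0$ be a solution on $[0,\infty)$ with $S(u)\le m$ and precompact forward orbit. Then $\inf_{t\ge0}|b(u(t))|=0$. In particular, $S(u)=m$.
\end{thm}

\begin{proof}
By compactness and conservation of mass, $B(u(t))$ is bounded below, and $\tau_R(u(t))\to0$ as $R\to\infty$, uniformly in $t$. Suppose that $|b(u(t))|$ is bounded below. By Lemma~\ref{lem:key}, $\cK(u(t))$ has a fixed sign and stays away from zero. By Lemma~\ref{lem:vir}, the same is true of $\frac d{dt}\cI_R$ for large $R$. This is impossible, since $|\cI_R|\lesssim_uR$. The last assertion follows from \eqref{eq:S}.
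\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
The symmetry $u\mapsto\overline u(-t,-x)$ preserves $S$ and reverses time. So (b) follows from Lemma~\ref{lem:neg} and Theorem~\ref{thm:rig}.

For (a) we show that $L^*=m$. Otherwise there are solutions $u_n$ with $b<0$, $\limsup S(u_n)\le L^*<m$ and $\|u_n\|_{Y(\R)}\to\infty$. Choose $I_n$ and $t_n$ so that condition (ii) of Lemma~\ref{lem:PS} holds. After translations, $u_n(t_n)$ converges to the datum of a solution $U$ with $b<0$ and $S(U)\le L^*$. By Lemma~\ref{lem:loc}(b), the $Y$ norm of $U$ is infinite in both time directions. Lemma~\ref{lem:PS}, applied to $U$ itself, shows that its orbit is precompact. This contradicts Theorem~\ref{thm:rig}.
\end{proof}

Thus Lemma~\ref{lem:PS} holds with $L^*=m$. Here is its counterpart for $b\ge0$.

\begin{lem}\label{lem:PSneg}
Let $u_n$ be solutions that are uniformly bounded on $[0,T_n]$ or on $[-T_n,0]$, where $T_n\to\infty$. If $b(u_n(0))\ge0$ and $\limsup S(u_n)\le m$, then $u_n(0)$ is precompact and its limits are nonzero.
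\end{lem}

\begin{proof}
By Lemma~\ref{lem:loc}(c), each bubble generates a solution that is bounded on a half-line. So a bubble with $b\ge0$ has $S\ge m$, by Theorem~\ref{thm:below}(b) and \eqref{eq:S}. There is such a bubble by Lemma~\ref{lem:bub}(a), and every bubble has $S>0$. By \eqref{eq:bub} it is the only one, and the convergence is strong.
\end{proof}

\section{Dynamics near the ground states}\label{sec:near}

From now on $v=0$. We write $b(t)=b(u(t))$ when the solution is clear.

\begin{lem}\label{lem:exc}
For $A,\beta>0$ there are $\eta,C>0$ with the following property. Let $0<\kappa\le\eta$, and let $u$ be a solution on $[t_1,t_2]$ with $S(u)\le m+\eta\kappa^2$ and $|b(t_1)|,|b(t_2)|\le2\kappa$. Assume that at every $t\in[t_1,t_2]$
\begin{enumerate}
\item[(i)] $\|u(t)\|_{H^2}\le A$, $B(u(t))\ge\beta$ and $|b(t)|\ge\kappa$;
\item[(ii)] $|b(t)|\le\eta$ or $\tau_{1/\kappa}(u(t))\le\eta^2$.
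\end{enumerate}
Then $\int_{t_1}^{t_2}|b(t)|\,dt\le C\kappa$.
\end{lem}

\begin{proof}
Take $R=2/\kappa$. The mass is bounded below in terms of $A$ and $\beta$. For small $\eta$, Lemma~\ref{lem:key} shows that $\cK(u(t))$ has a fixed sign and $|\cK(u(t))|\ge c_1|b(t)|$.

If $|b(t)|\le\eta$, Lemma~\ref{lem:near}(b) gives $\tau_{R/2}\lesssim b^2+\kappa^4\lesssim\eta|b|$. Otherwise $\tau_{R/2}\le\eta^2\le\eta|b|$. By Lemma~\ref{lem:vir}, for small $\eta$,
\[
\int_{t_1}^{t_2}|b(t)|\,dt\lesssim|\cI_R(u(t_1))|+|\cI_R(u(t_2))|.
\]
Let $f=u(t_j)$, so that $D(f)\lesssim\kappa^2$. Take $y$ from Lemma~\ref{lem:near}(b), and put $w(x)=\min(|x-y|,R)$. Summing over dyadic shells,
\[
\int w^2\big(|f|^2+|\nabla f|^2\big)\lesssim1+\sum_{1\le2^k\le2R}4^k\big(\kappa^2+2^{-4k}\big)\lesssim1.
\]
By Lemma~\ref{lem:near}(a), after a rotation of the phase $f=f_1+if_2$ with $\|f_2\|_{H^1}\lesssim\kappa$. Now $\im(\overline f\nabla f)=f_1\nabla f_2-f_2\nabla f_1$ and $|a_R(x-x')|\lesssim w(x)+w(x')$. The Cauchy--Schwarz inequality gives $|\cI_R(f)|\lesssim\kappa$.
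\end{proof}

\begin{lem}[One-pass property]\label{lem:one}
For $A,\delta>0$ there is $\kappa\in(0,\delta)$ with the following property. If $S(u)\le m+\kappa^3$, $\|u(t)\|_{H^2}\le A$ on $[t_1,t_2]$, and $|b(t_1)|,|b(t_2)|\le\kappa$, then $|b(t)|\le\delta$ on $[t_1,t_2]$.
\end{lem}

\begin{proof}
Otherwise there are $\kappa_n\to0$ and solutions $u_n$, bounded by $A$ on intervals $I_n$, with $S(u_n)\le m+\kappa_n^3$ and $\sup_{I_n}|b(u_n)|>\delta$. By shrinking $I_n$, we can arrange that $|b(u_n)|\ge\kappa_n$ on $I_n$, with equality at both endpoints. We may assume that the sign of $b(u_n)$ does not depend on $n$.

By Lemma~\ref{lem:bub}(b), the values at the endpoints converge to ground states, up to translations and subsequences. Comparing with standing waves by Lemma~\ref{lem:loc}(b), we find that $b(u_n)\to0$ uniformly within any fixed distance of the endpoints. In particular $|I_n|\to\infty$.

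We claim that, for any $t_n\in I_n$, the sequence $u_n(t_n)$ is precompact with nonzero limits. If $t_n$ stays at a bounded distance from an endpoint, this is Lemma~\ref{lem:bub}(b). If $b>0$, it is Lemma~\ref{lem:PSneg}. In the remaining case $b<0$, and on each side of $t_n$ the solution follows a standing wave for a time tending to infinity. So condition (ii) of Lemma~\ref{lem:PS} holds. This proves the claim.

It follows that $\inf_{I_n}B(u_n)\ge\beta>0$ for large $n$, and that $\sup_{I_n}\tau_{1/\kappa_n}(u_n)\to0$. Lemma~\ref{lem:exc} gives $\int_{I_n}|b(u_n)|\,dt\to0$. On the other hand, $\pt_tu_n$ is bounded in $H^{-2}$, so by interpolation the functions $b(u_n(t))$ are uniformly equicontinuous. This contradicts $\sup_{I_n}|b(u_n)|>\delta$.
\end{proof}

\begin{lem}\label{lem:out}
For $A,\kappa>0$ there is $\epsilon>0$ such that every solution with $S(u)\le m+\epsilon$, and with $\|u(t)\|_{H^2}\le A$ and $|b(t)|\ge\kappa$ for all $t\ge0$, scatters forward.
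\end{lem}

\begin{proof}
Otherwise there are such solutions $u_n$, with $\limsup S(u_n)\le m$ and $\|u_n\|_{Y([0,\infty))}=\infty$. We may assume that the sign of $b$ does not depend on $n$. Choose $t_n\to\infty$ with $\|u_n\|_{Y([0,t_n])}\to\infty$. By Lemma~\ref{lem:PS} or Lemma~\ref{lem:PSneg}, a subsequence of $u_n(t_n)$ converges, up to translations, to the datum of a solution $U\ne0$. By Lemma~\ref{lem:loc}, $U$ is global and bounded, $S(U)\le m$, and $|b(U(t))|\ge\kappa$. Its $Y$ norm is infinite in both directions. The same two lemmas show that its orbit is precompact. This contradicts Theorem~\ref{thm:rig}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
By Lemma~\ref{lem:bub}(b), there is $\delta_*\in(0,1)$ such that $|b(f)|\le\delta_*$ and $S(f)\le m+\delta_*$ imply $\dist f<\delta$. Enlarge $A$ so that it bounds all $f$ with $b(f)\le0$ and $S(f)\le m+1$. Take $\kappa$ from Lemma~\ref{lem:one} for $(A,\delta_*)$, and then $\epsilon\le\kappa^3$ from Lemma~\ref{lem:out}. Choose $\delta'$ so that $\dist f\le\delta'$ implies $|b(f)|\le\kappa$. Then (a) is Lemma~\ref{lem:one}.

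In (b), suppose that $u$ does not scatter forward. By Lemma~\ref{lem:out}, $|b(t)|<\kappa$ at arbitrarily large times. By Lemma~\ref{lem:one}, $|b(t)|\le\delta_*$ from the first such time on.

In (c) we have $b(0)<-\delta_*$. Let $J$ be the maximal interval containing $0$ on which $b<-\kappa$. The solution is bounded by $A$ on $J$, so $b=-\kappa$ at any finite endpoint. By Lemma~\ref{lem:one}, $J$ cannot have two finite endpoints. Now apply Lemma~\ref{lem:out} in the direction in which $J$ is infinite.
\end{proof}

At the threshold, Lemma~\ref{lem:exc} bounds the length of the trajectory.

\begin{lem}\label{lem:len}
There is $\delta_1>0$ with the following property. Let $S(u)\le m$ and $0<|b(t)|\le\delta_1$ on $[t_1,t_2]$, and put $w=e^{-i\omega t}u$. Then
\[
\int_{t_1}^{t_2}\|\pt_tw\|_{H^{-2}}\,dt\lesssim\int_{t_1}^{t_2}|b(t)|\,dt\lesssim|b(t_1)|+|b(t_2)|.
\]
\end{lem}

\begin{proof}
Since $i\pt_tw=S'(w)$, the first inequality follows from Lemma~\ref{lem:near}(b). For small $\delta_1$, Lemma~\ref{lem:exc} applies with fixed $A$ and $\beta=\ell/2$, and its condition (ii) is automatic.

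Let $t_*$ be a minimum point of $|b|$ in $[t_1,t_2]$, and put $s_0=t_1$. Given $s_k<t_*$, let $s_{k+1}$ be the first time in $[s_k,t_*]$ at which $|b|=|b(s_k)|/2$. If there is no such time, let $s_{k+1}=t_*$. Lemma~\ref{lem:exc}, with $\kappa=|b(s_k)|/2$, gives
\[
\int_{s_k}^{s_{k+1}}|b|\,dt\lesssim2^{-k}|b(t_1)|.
\]
Sum over $k$, and treat $[t_*,t_2]$ in the same way, starting from $t_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:at}]
Part (b) follows from \eqref{eq:S}.

\emph{Step 1: convergence.} Let $S(u)=m$ and $b\ne0$. Suppose that $u$ is bounded forward and does not scatter forward. The second condition is automatic if $b>0$. Theorem~\ref{thm:above}(b), applied for every $\delta$, gives $b(t)\to0$. By Lemma~\ref{lem:len}, for large $t$,
\[
J(t):=\int_t^\infty|b|\,ds\lesssim|b(t)|=-J'(t).
\]
So $J$ decays exponentially, and $w=e^{-i\omega t}u$ converges exponentially in $H^{-2}$ to some $Q$. By Lemma~\ref{lem:bub}(b), translates of $w(t_n)$ converge to a ground state along some sequence $t_n\to\infty$. Hence $Q\in\cG$. Put $z=w-Q$. Since $S'(Q)=0$,
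\[
0=S(w)-S(Q)\ge\tfrac12\|z\|_*^2-C\|z\|_{L^r}^2.
\]
By interpolation, $\|z\|_{H^2}\lesssim\|z\|_{H^{-2}}$. So the convergence is exponential in $H^2$.

The same behavior cannot also occur backward in time. Otherwise $u$ would be bounded on $\R$, with $b(t)\to0$ at both ends, and Lemma~\ref{lem:one} would give $b\equiv0$. Thus $u$ scatters backward if $b<0$, and it is unbounded backward if $b>0$.

\emph{Step 2: existence of $Q^\pm$.} Fix $Q\in\cG$ and a sign, and let $u_n(0)=(1\pm1/n)Q$. Then $S(u_n)<m$ and $\pm b(u_n)>0$. By Theorem~\ref{thm:below}, as $t$ decreases from $0$, there is a first time $-t_n$ at which $|b(u_n)|=\delta_1$. By Lemma~\ref{lem:loc}(b), $t_n\to\infty$. Put $U_n(t)=e^{i\omega t_n}u_n(t-t_n)$. Lemma~\ref{lem:len} gives
\begin{equation}\label{eq:Un}
\|e^{-i\omega t}U_n(t)-Q\|_{H^{-2}}\lesssim|b(U_n(t))|+1/n,\qquad0\le t\le t_n.
\end{equation}
The sequence $U_n(0)$ is precompact, by Lemma~\ref{lem:PS}(i) or Lemma~\ref{lem:PSneg}. If $\delta_1$ is small, then \eqref{eq:Un} excludes $U_n(0)\rightharpoonup0$ along any subsequence. So no translations are needed.

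Let $Q^\pm$ be the solution whose datum is a limit of $U_n(0)$. Its action is $m$, and $0<\pm b(Q^\pm(t))\le\delta_1$ for $t\ge0$. By Step 1, $e^{-i\omega t}Q^\pm(t)$ converges exponentially to a ground state. Letting $n\to\infty$ and then $t\to\infty$ in \eqref{eq:Un} shows that this ground state is $Q$. The backward behavior is given by Step 1.

\emph{Step 3: classification.} Let $S(u)=m$ and $b\ne0$, and suppose that the first alternative in (a) or (c) fails. After replacing $u$ by $\overline u(-t)$ if necessary, Step 1 applies. So $e^{-i\omega t}u$ converges exponentially to some $Q\in\cG$. By Lemma~\ref{lem:uniq}, at most two nonconstant solutions do so, up to time translation. These are $e^{-i\omega t}Q^\pm$, which are distinguished by the sign of $b$.
\end{proof}

\appendix
\section{Uniqueness of the special solutions}

\begin{lem}\label{lem:uniq}
Let $v=0$ and $Q\in\cG$. Up to time translation, the equation $i\pt_tw=S'(w)$ has at most two nonconstant solutions that converge exponentially to $Q$ in $H^2$ as $t\to\infty$.
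\end{lem}

\begin{proof}
Regard $H^2$ as a real Hilbert space, and let $L=S''(Q)\colon H^2\to H^{-2}$. This operator is a compact perturbation of the Riesz isomorphism for $\|\cdot\|_*$. By \eqref{eq:S},
\[
L=\tfrac12D''(Q)+\Phi''(\ell)\,B'(Q)\otimes B'(Q),\qquad D''(Q)\ge0.
\]
So $L$ has a finite-dimensional kernel and Morse index at most one, and it is uniformly positive on a subspace complementary to the kernel and the negative direction.

Under these hypotheses, the theorem of Lin--Zeng \cite[Theorem 2.2]{LZ} states the following. The operator $-iL$ generates a group on $H^2$, and there is an invariant splitting $H^2=E^s\oplus E^c\oplus E^u$. The common dimension of $E^s$ and $E^u$ is at most the Morse index. The group decays exponentially on $E^s$ forward in time and on $E^u$ backward in time, and it grows at most polynomially on $E^c$. The kernel of $L$ is allowed to be nontrivial.

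Let $T=e^{-iL}$, and let $\Pi_s$ be the projection onto $E^s$. For large $\lambda>0$, the operator $-iL-\lambda$ is an isomorphism from $H^2$ onto $H^{-2}$, and its inverse commutes with $T$ and $\Pi_s$. So the bounds above also hold in $H^{-2}$. By interpolation, for some $K$ and all $j\ge0$,
\[
\|T^j\Pi_s\|_{L^2\to L^2}\lesssim1,\qquad\|T^{-j}(1-\Pi_s)\|_{L^2\to L^2}\lesssim(1+j)^K.
\]

Let $w_1,w_2$ be solutions with $\|w_j(t)-Q\|_{H^2}\le\eta e^{-ct}$ for $t\ge0$, and let $z=w_1-w_2$. We claim that, for small $\eta$, the condition $\Pi_sz(0)=0$ implies $z\equiv0$. Put $\alpha=\min(1,p-1)$. Then
\[
\|F(w_1)-F(w_2)-F'(Q)z\|_{L^{r'}}\lesssim(\eta e^{-ct})^\alpha\|z\|_{L^r}.
\]
Applying \eqref{eq:str} on unit time intervals, we obtain
\[
z(n+1)=Tz(n)+\rho_n,\qquad\|\rho_n\|_{L^2}\lesssim(\eta e^{-cn})^\alpha\|z(n)\|_{L^2}.
\]
Since $z$ decays exponentially and $\Pi_sz(0)=0$,
\[
z(n)=\sum_{0\le k<n}T^{n-k-1}\Pi_s\rho_k-\sum_{k\ge n}T^{n-k-1}(1-\Pi_s)\rho_k.
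\]
Hence $\sup_n\|z(n)\|_{L^2}\le C\eta^\alpha\sup_n\|z(n)\|_{L^2}$, which proves the claim.

Now let $w$ be a nonconstant solution that converges exponentially to $Q$. Apply the claim to $Q$ and to late time translates of $w$. It shows that $\Pi_s(w(t)-Q)\ne0$ for all large $t$. So this vector tends to zero along one of the two half-lines of $E^s$. If two solutions use the same half-line, their projections agree at a pair of arbitrarily large times. By the claim, they are time translates of each other.
\end{proof}

\end{document}
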